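\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\bm{y}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\sto}{\rightsquigarrow}

\title{All scaling limits of integrated supCAR fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper determines all scaling limits of supCAR random fields integrated over expanding convex windows. The only assumption is that the field exists. Every limit is a sum of at most two independent terms. One is a stable L\'evy process. The other is either a stable process with dependent increments or a straight line with a self-decomposable random slope. All the listed limits occur, and necessary and sufficient conditions for convergence are given. These conditions also yield convergence in the Skorokhod $M_1$ topology, and in $C[0,1]$ exactly when the limit is continuous. Explicit normalisations are found on the critical lines that bound the four scenarios of Donhauzer, Leonenko and Olenko. This answers their questions on the critical Blumenthal--Getoor index and on weak convergence.
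\end{abstract}

\section{Introduction}

SupCAR fields were introduced by Donhauzer, Leonenko and Olenko \cite{DLO}, who applied the superposition method of Barndorff-Nielsen \cite{BN} to the autoregressive fields of Brockwell and Matsuda \cite{BM}. They have the form
\begin{equation}\label{X}
X(\y)=-\int_0^\infty\!\!\int_{\R^d}\frac1{2\lambda}e^{-\lambda\|\y-\uu\|}\Lambda(d\uu,d\lambda),\qquad \y\in\R^d,
\end{equation}
where the infinitely divisible random measure $\Lambda$ has Gaussian variance $b$, L\'evy measure $W$ and control measure $d\uu\,\pi(d\lambda)$. The object of study is the integral $X^*(T)$ of $X$ over the dilation $T\Delta$ of a convex window $\Delta$.

The limit theorems in \cite[Section 4]{DLO} concern centred fields with $\int x^2W(dx)<\infty$ for which $\pi$ has a density $l(1/\lambda)\lambda^{\alpha-1}$ with slowly varying $l$. When $b=0$, they also require the tails of $W$ to behave as multiples of $x^{-\beta}$ at the origin. The finite-dimensional limits of the normalised processes $X^*(t^{1/d}T)$ are then:
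\begin{itemize}
\item[-] Brownian motion, if $b>0$ and $\alpha>2d+2$;
\item[-] generalised Brownian motion, if $b>0$ and $d+2<\alpha<2d+2$;
\item[-] a $\beta$-stable process with dependent increments, if $b=0$ and $d+\beta<\alpha<(d+1)\beta$;
\item[-] a stable L\'evy process, if $b=0$ and $\max(1,\beta)<\alpha/(d+1)<2$.
\end{itemize}
The critical case $\beta=\alpha/(d+1)$ and weak convergence in function spaces were left open in \cite[Section 5]{DLO}.

Similar scenarios are known for aggregated autoregressive sequences \cite{PPS}, supOU processes \cite{GLT1,GLT2} and random ball models \cite{BD,KLNS}. For trawl processes with a symmetric stable basis, Talarczyk and Treszczotko \cite{TT} found a logarithmic factor in the critical normalisation. Most recently, Grahovac and Miki\'c \cite{GM} treated mixed moving averages on the line with general nonnegative causal kernels, including heavy-tailed noise. Their theorems give sufficient conditions for finite-dimensional convergence, under moment or regular variation assumptions.

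This paper solves the limit problem for every supCAR field, in every dimension. No density, regular variation or moment is assumed. Theorem~\ref{th:list} gives the exact list of limits. It includes sums of two stable processes with different indices, and limits that are not stable. Theorem~\ref{th:crit} gives a necessary and sufficient condition for convergence. Theorem~\ref{th:func} shows that functional convergence needs no further hypothesis; in particular, the extra moment conditions anticipated in \cite{DLO} are unnecessary. Theorem~\ref{th:dom} shows that, for the second and third scenarios, regular variation of $\pi$ and of the small jumps is necessary as well as sufficient. Theorem~\ref{th:bound} settles the critical lines.

The method encodes the normalised field by one finite measure, which records the size of each jump and its range relative to the window. The field converges exactly when these measures do. Ranges much smaller than, comparable to, and much larger than the window produce the three types of terms in the limit. Several classical ideas are used. Regular variation of the normalisation is obtained as in Lamperti \cite{La}. The construction of non-stable limits follows Doeblin's universal laws \cite[XVII.9]{Fe}. The maximal inequality is due to Newman and Wright \cite{NW}, and association was used for $M_1$ convergence by Louhichi and Rio \cite{LR}.

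Section~\ref{s2} collects notation and known facts. Section~\ref{s3} develops the representation by finite measures. Section~\ref{s4} contains the limit theorems, and Section~\ref{s5} summarises them.

\section{Preliminaries}\label{s2}

Vectors are set in bold, $|\cdot|$ is the Lebesgue measure, and $B(R)$ is the closed ball of radius $R$ about the origin. A \emph{window} is a bounded convex set $\Delta\subset\R^d$ with the origin in its interior, and $\Delta(T):=T\Delta$. The class $\mathcal F$ consists of the bounded Borel functions on $\R^d$ with bounded support. The positive constants $c,C$ may change between lines. The arrow $\Rightarrow$ denotes weak convergence of finite measures, and unspecified limits are taken as $T\to\infty$. For regular variation, Potter's bounds and Karamata's theorem we refer to \cite[Chapter 1]{BGT}.

An \emph{exponent} is the cumulant function of an infinitely divisible law,
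\begin{equation}\label{LK}
\K(s)=ia_0s-\frac b2s^2+\int_\R\big(e^{isx}-1-is\tau(x)\big)W(dx),\qquad \tau(x):=\max(-1,\min(x,1)).
\end{equation}
Its \emph{canonical measure} is $b\delta_0+\min(1,x^2)W(dx)$. The exponent is \emph{trivial} if this measure vanishes. We write $\psi\simeq\psi'$ if two exponents differ by a linear function. We write $\psi_T\sto\psi$ if $\psi$ is an exponent and $\psi_T(s)-ic_Ts\to\psi(s)$ for some real $c_T$. By \cite[\S19]{GK}, $\psi_T\sto\psi$ if and only if the canonical measures converge weakly.

The exponent $\K(\theta\,\cdot)$ has drift $\mathfrak a(\theta)$ and a canonical measure $Q_\theta$ of total mass $\chi(\theta)$, where
\[
\mathfrak a(\theta):=a_0\theta+\int(\tau(\theta x)-\theta\tau(x))W(dx),\qquad
\chi(\theta):=b\theta^2+\int\min(1,\theta^2x^2)W(dx).
\]

A nontrivial exponent $\psi$ is \emph{$\gamma$-stable} if $\psi(as)\simeq a^\gamma\psi(s)$ for all $a>0$; then $0<\gamma\le2$. Suppose that a nontrivial $\psi$ satisfies $\psi(a^us)\simeq a^v\psi(s)$ for all $a>0$, with $v>0$. Since the canonical mass of $\psi(a\,\cdot)$ is nondecreasing in $a$, we get $u>0$, and $\psi$ is $v/u$-stable. An exponent is \emph{self-decomposable} if $\psi(s)-\psi(cs)$ is an exponent for each $c\in(0,1)$.

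We need the small-time domains of attraction \cite{DM,MM}. As $\theta\to\infty$, one has $\K(\theta\,\cdot)/\chi(\theta)\sto\psi$ with a $\beta$-stable $\psi$ if and only if the following condition holds. In that case $\chi$ varies regularly at infinity with index $\beta$.
\begin{itemize}
\item[$(\mathrm D_\beta)$] For $\beta=2$: the function $b+\int_{|x|\le\varepsilon}x^2W(dx)$ is positive and slowly varying as $\varepsilon\to0$.\\
For $\beta<2$: $b=0$ and, as $\varepsilon\to0$, the tail $W(|x|>\varepsilon)$ varies regularly with index $-\beta$ and $W(x>\varepsilon)/W(|x|>\varepsilon)$ converges.
\end{itemize}

From now on $\K$ is a fixed nontrivial exponent and $\pi$ is a probability measure on $(0,\infty)$. We use the range $r=1/\lambda$ in place of $\lambda$. Let $\Pi$ be its law under $\pi$, and put $\overline\Pi(r):=\Pi((r,\infty))$. The independently scattered measure $\Lambda(d\uu,dr)$ has cumulant function $\K(s)\,d\uu\,\Pi(dr)$. By \cite[Proposition 2.6, Theorems 2.7 and 3.3]{RR}, a function $g$ is $\Lambda$-integrable if and only if
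\begin{equation}\label{RR}
\iint\big(|\mathfrak a(g)|+\chi(g)\big)\,d\uu\,\Pi(dr)<\infty,
\end{equation}
and its integral then has the exponent $\iint\K(sg)\,d\uu\,\Pi(dr)$. The integrable functions form a linear space, which contains every measurable function dominated in modulus by one of its elements.

Put $c_0:=d!\,|B(1)|/2$. Then $\phi(\y):=e^{-\|\y\|}/(2c_0)$ is a probability density. With $\phi_r(\y):=r^{-d}\phi(\y/r)$, the field \eqref{X} becomes
\begin{equation}\label{X2}
X(\y)=-c_0\iint r^{d+1}\phi_r(\y-\uu)\,\Lambda(d\uu,dr).
\end{equation}
By a \emph{supCAR field} we mean any field for which this integral exists.

\section{Representation of integrated supCAR fields}\label{s3}

This section reduces the convergence of integrated fields to the weak convergence of finite measures on $S:=[0,\infty]\times\R$. A point $(\rho,w)\in S$ stands for a jump of relative range $\rho=r/T$ and normalised size $w$. The line $w=0$ carries the Gaussian component.

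For $f\in\mathcal F$ and $0<\rho<\infty$ define
\[
G_f(\rho,\vv):=(\rho\vee1)^d(f*\phi_\rho)\big((\rho\vee1)\vv\big),\qquad
G_f(0,\vv):=f(\vv),\qquad G_f(\infty,\vv):=\phi(\vv)\int f.
\]
Then $\int G_f(\rho,\vv)d\vv=\int f$ for every $\rho$. Put
\[
\omega(\rho,w):=\big(1+(\rho\wedge1)\log_+|w|\big)^d,\qquad h(\rho,w):=\min(1,w^2)\,\omega(\rho,w),
\]
\[
k_f(\rho,w):=\frac1{h(\rho,w)}\int\big(e^{iwG_f}-1-i\tau(w)G_f\big)d\vv\quad(w\ne0),\qquad
k_f(\rho,0):=-\frac12\int G_f^2\,d\vv .
\]

\begin{lemma}\label{l:ker}
For $f\in\mathcal F$ the function $G_f$ is bounded, $k_f$ is bounded and continuous on $S$, and
\begin{equation}\label{up}
\int\big|e^{iwG_f}-1-i\tau(w)G_f\big|\,d\vv\le Ch(\rho,w).
\end{equation}
If $f$ is the indicator of a window, then for all $(\rho,w)\in S$
\begin{equation}\label{low}
\big|\{\vv:\ G_f(\rho,\vv)\ge c(1\vee|w|)^{-1/2}\}\big|\ge c\,\omega(\rho,w).
\end{equation}
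\end{lemma}

\begin{proof}
We have $G_f=f*\phi_\rho$ for $\rho\le1$ and $G_f=\int f(\y)\phi(\vv-\y/\rho)d\y$ for $\rho\ge1$. Hence $\rho\mapsto G_f(\rho,\cdot)$ is continuous from $[0,\infty]$ to $L_1$. Put $\sigma:=\rho\wedge1$ and let $f$ vanish outside $B(R)$. The same formulas give
\[
|G_f(\rho,\vv)|\le C\exp\big(-(\|\vv\|-R)_+/(2\sigma)\big),
\]
where for $\sigma=0$ the exponential means $\one_{B(R)}$. If $|w|\le1$, the integrand in \eqref{up} is at most $w^2G_f^2/2$. If $|w|>1$, it is at most
\[
\min(2,|wG_f|)+|G_f|\le Ce^{-(\|\vv\|-R')_+/2},\qquad R':=R+2\sigma\log|w|.
\]
This proves \eqref{up}. The continuity of $k_f$ follows from the boundedness and $L_1$-continuity of $G_f$, with Taylor's formula at $w=0$.

Now let $f\ge\one_{B(R_0)}$ and $\vv\in B(R_0)$. For $\rho\le1$, the ball $(1-\rho)\vv+B(\rho R_0)$ lies in $B(R_0)$ and within distance $2\rho R_0$ of $\vv$. Therefore $G_f(\rho,\vv)\ge|B(R_0)|\phi(\bm0)e^{-2R_0}$. The same bound is immediate for $\rho\ge1$. For $\rho>0$, the function $\log G_f(\rho,\cdot)$ is Lipschitz with constant $1/\sigma$. So the set in \eqref{low} contains $B(R_0+\frac12\sigma\log_+|w|)$.
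\end{proof}

For a finite measure $\mu$ on $S$, let $Y^\mu$ be the linear random functional on $\mathcal F$ with
\[
\log\E e^{iY^\mu(f)}=\int_Sk_f\,d\mu .
\]
To construct it, take a white noise $M$ with control measure $\mu(d\rho,\{0\})d\vv$. Take an independent Poisson measure $N$ with intensity $h^{-1}\mu(d\rho,dw)d\vv$ on $\{w\neq0\}$, and let $\widetilde N$ be its compensated version. Then, for any $\eta\in(0,1]$,
\begin{equation}\label{LI}
Y^\mu(f)=\int G_f\,dM+\int_{|w|\le\eta}wG_f\,d\widetilde N+\int_{|w|>\eta}wG_f\,dN-\Big(\int f\Big)\int_{|w|>\eta}\frac{\tau(w)}{h}\,d\mu .
\end{equation}

Let $A_T$ be a positive measurable function of $T$. Put $\theta_T(r):=r(r\wedge T)^d/A_T$ and define a measure $\mu_T$ on $S$ by
\begin{equation}\label{muT}
\int g\,d\mu_T:=\int_0^\infty(r\vee T)^d\int_\R(g\omega)(r/T,w)\,Q_{\theta_T(r)}(dw)\,\Pi(dr).
\end{equation}

\begin{proposition}\label{p:rep}
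Every supCAR field has a locally integrable version. The measure $\mu_T$ is finite, the integral $m_T:=\int(r\vee T)^d\mathfrak a(\theta_T(r))\Pi(dr)$ converges absolutely, and the functional
\[
Y_T(f):=-\frac1{c_0A_T}\int X(\y)f(\y/T)\,d\y-m_T\int f,\qquad f\in\mathcal F,
\]
has the law of $Y^{\mu_T}$. Moreover,
\begin{equation}\label{far}
\mu_T(\rho>1)\to0\quad\text{along every sequence }T\to\infty\text{ on which }T^d/A_T\text{ is bounded.}
\end{equation}
\end{proposition}

\begin{proof}
Choose $r_0$ with $\overline\Pi(r_0)>0$. The function $e^{-\|\uu\|/r_0}\one(r>r_0)$ is dominated by a multiple of the kernel in \eqref{X2}, so it satisfies \eqref{RR}. After a dilation of $\uu$, we see that $e^{-\|\uu\|}$ satisfies \eqref{RR} too. Thus, for $\|\y\|\le R$, all the kernels in \eqref{X2} are dominated by the single $\Lambda$-integrable function $\Phi:=e^R(re^{-\|\uu\|/r}+e^{-\|\uu\|})$.

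Split the jumps $x$ of $\Lambda$ according to whether $|x|\Phi>1$. For $|g|\le\Phi$, the integral $\int g\,d\Lambda$ then has three parts. The first is a finite sum over the large jumps. The second is an integral with respect to a centred orthogonal random measure for which $\Phi$ is square integrable. The third is a deterministic integral, absolutely convergent for $\Phi$ by \eqref{RR}. Each part has a version that is integrable over $\y\in B(R)$, and Fubini's theorem applies to each.

So $Y_T(f)+m_T\int f$ is the $\Lambda$-integral of $A_T^{-1}r^{d+1}(f*\phi_{r/T})(\uu/T)$. After the substitution $\uu=(r\vee T)\vv$, its exponent is
\begin{equation}\label{cum}
\int_0^\infty(r\vee T)^d\int_{\R^d}\K\big(s\,\theta_T(r)G_f(r/T,\vv)\big)\,d\vv\,\Pi(dr).
\end{equation}
For $f=\one_{B(1)}$, the canonical mass of \eqref{cum} is at least $c\mu_T(S)$ by \eqref{low}. Hence $\mu_T$ is finite. Now insert the L\'evy--Khinchine formula for $\K(\theta_T(r)\,\cdot)$ into \eqref{cum}. By \eqref{up}, the Gaussian and jump terms converge absolutely and give $\int k_{sf}\,d\mu_T$. The drift term therefore converges absolutely as well, and it equals $ism_T\int f$.

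If $T^d/A_T\le C$, then $\theta_T(r)\le Cr$. Since $h(1,Cw)\le C'h(1,w)$,
\[
\mu_T(\rho>1)\le C'\int_{r>T}r^d\int\omega(1,w)\,Q_r(dw)\,\Pi(dr).
\]
This is the tail of a convergent integral, as one sees by taking $T=A_T=1$ in \eqref{muT}.
\end{proof}

\begin{lemma}\label{l:id}
Let $\Delta$ be a window, and let $\mu,\mu_n$ be finite measures on $S$.
\begin{itemize}
\item[\rm(i)] If $\mu_n\Rightarrow\mu$, then $Y^{\mu_n}\to Y^\mu$ in finite-dimensional distributions. If the variables $Y^{\mu_n}(\one_\Delta)$ converge in law after deterministic shifts, then $\{\mu_n\}$ is relatively compact.
\item[\rm(ii)] The law of the process $Y^\mu(\one_{\Delta(a)})$, $a>0$, known up to deterministic shifts, determines $\mu$ on $\{w\ne0\}$. If $\Delta=B(1)$, it determines $\mu$ completely.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim holds because $k_f$ is bounded and continuous. For the second, the canonical measures of $Y^{\mu_n}(\one_\Delta)$ are bounded and tight. By \eqref{low}, their total mass is at least $c\mu_n(S)$. For $K\ge1$, their mass on $\{|z|\ge c\sqrt K\}$ is at least $c\mu_n(|w|\ge K)$. Since $[0,\infty]$ is compact, Prokhorov's theorem applies.

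(ii) The L\'evy measure of the sequence $Y^\mu(\one_{\Delta(n)})$, $n\ge1$, is the image of $h^{-1}d\mu\,d\vv$ under the map $z_n=wG_{\one_{\Delta(n)}}(\rho,\vv)$. Multiplied by $\min(1,z_1^2)$, it is a finite measure on $\R^{\mathbb N}$ determined by the given law. Let $R_0$ be the distance from the origin to $\partial\Delta$. The complement of $\Delta(n)$ lies in $\{\|\y\|\ge nR_0\}$ and contains a half-space at distance $nR_0$. Hence, for $\rho<\infty$,
\[
z_n\to z_\infty:=w(\rho\vee1)^d,\qquad n^{-1}\log|z_\infty-z_n|\to-R_0/\rho\in[-\infty,0).
\]
For $\rho=\infty$ the sequence $(z_n)$ is unbounded. So the sequence reveals whether $\rho<\infty$, and in that case it determines $(\rho,w)$. This identifies $\mu$ on $\{\rho<\infty,\ w\ne0\}$.

The remaining part of the L\'evy measure gives the set $\{\pm z_1>e^y|\Delta|\phi(\bm0)\}$ the mass
\[
|B(1)|\int_{\pm w>0}(\log|w|-y)_+^d\,h^{-1}\mu(\{\infty\},dw).
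\]
Differentiating $d$ times in $y$ identifies $\mu$ on $\{\rho=\infty,\ w\ne0\}$.

Finally, let $\Delta=B(1)$ and $\Gamma(d\rho):=\mu(d\rho,\{0\})$. The Gaussian variance $\int\|G_f(\rho,\cdot)\|_2^2\,\Gamma(d\rho)$ is known for radial step functions $f$. Since $\|G_f\|_2\le C(\|f\|_1+\|f\|_2)$, it is also known when $f$ has Fourier transform $e^{-a\|\bm\xi\|^2}$, $a>0$. The Fourier transform of $\phi$ is $(1+\|\bm\xi\|^2)^{-(d+1)/2}$. By Plancherel's theorem, this variance equals
\[
\Gamma(\{\infty\})\|\phi\|_2^2+C\int e^{-2a\|\bm\xi\|^2}\Sigma(\|\bm\xi\|^2)d\bm\xi,\qquad
\Sigma(z):=\int_{[0,\infty)}\frac{(\rho\vee1)^d\,\Gamma(d\rho)}{(1+\rho^2z)^{d+1}} .
\]
Uniqueness of Laplace transforms gives $\Gamma(\{\infty\})$ and $\Sigma$. Next, $\Gamma(\{0\})=\Sigma(\infty)$. Two more applications of the same uniqueness give $\Gamma$ on $(0,\infty)$, because
\[
(1+\rho^2z)^{-d-1}=\frac{\rho^{-2d-2}}{d!}\int_0^\infty y^de^{-y/\rho^2}e^{-yz}dy.\qedhere
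\]
\end{proof}

\section{Limit theorems for supCAR fields}\label{s4}

Let $X^*(T):=\int_{\Delta(T)}X(\y)d\y$. Call $A_T$ \emph{admissible for $\Delta$} if the processes $X^*(t^{1/d}T)/A_T$, $t\in[0,1]$, minus suitable deterministic functions, converge in finite-dimensional distributions, and the limit is non-constant at $t=1$. The word \emph{admissible} alone refers to $\Delta=B(1)$. Theorem~\ref{th:list} shows that this is the same as being admissible for all windows. A single non-spherical window is treated in Proposition~\ref{p:one}.

The limits are built from three independent objects, defined by
\begin{align*}
\log\E e^{iL(f)}&=\int_{\R^d}\psi_0(f(\uu))\,d\uu,\\
\log\E e^{iF(f)}&=\int_0^\infty\!\!\int_{\R^d}\psi_1\big(\rho^{d+1}(f*\phi_\rho)(\uu)\big)\,d\uu\,\rho^{-\alpha-1}d\rho,\\
\log\E e^{isZ}&=\int_{\R^d}\psi_\infty(s\phi(\uu))\,d\uu .
\end{align*}
Here $\psi_0$ and $\psi_\infty$ are exponents, and the L\'evy measure of $\psi_\infty$ integrates $\log_+^d|x|$. The exponent $\psi_1$ is centred and $\beta$-stable, with
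\begin{equation}\label{range}
1<\beta\le2,\qquad d+\beta<\alpha<(d+1)\beta .
\end{equation}
For a given window we write $Y_T(t)$, $L(t)$, $F(t)$ and $G_t$ when $f=\one_{\Delta(t^{1/d})}$. Thus
\[
Y_T(t)=-\frac{X^*(t^{1/d}T)}{c_0A_T}-m_T|\Delta|t .
\]
The process $L(t)$ is a L\'evy process. Up to a constant factor, $F(t)$ is the generalised Brownian motion of \cite{DLO} if $\beta=2$, and the stable process with dependent increments of \cite{DLO} if $\beta<2$.

\begin{theorem}\label{th:list}
Let $X$ be any supCAR field and let $A_T$ be admissible. Then $\mu_T\Rightarrow\mu\neq0$, the function $A_T$ varies regularly with an index $H\ge d/2$, and
\[
Y_T(f)\overset{fdd}{\longrightarrow}L(f)+F(f)+Z\int f,\qquad f\in\mathcal F,
\]
where
\begin{itemize}
\item[\rm(i)] $\psi_0$ is trivial or $d/H$-stable;
\item[\rm(ii)] either $F=0$, or \eqref{range} holds and $H=d+1-(\alpha-d)/\beta\in(d/\beta,d)$;
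\item[\rm(iii)] either $Z=0$, or $H=d$ and $\psi_\infty$ is self-decomposable.
\end{itemize}
Conversely, every non-deterministic functional that satisfies {\rm(i)--(iii)} for some $H$ is the limit for some supCAR field, up to a constant multiple of $\int f$.
\end{theorem}

\begin{proof}
\emph{Step 1: convergence of $\mu_T$.} By Lemma~\ref{l:id}(i), every sequence $T\to\infty$ has a subsequence on which $\mu_T$ converges, and every limit point is nonzero. So the limit process is non-constant at each $t\in(0,1]$. For $a\le1$, both $A_T$ and $A_{aT}$ normalise $X^*(aT)$. By convergence of types, $A_{aT}/A_T$ has a finite positive limit. Hence $A_T$ varies regularly with some index $H$. Replacing $T$ by $nT$ now extends the convergence to all $t\ge0$. By Lemma~\ref{l:id}(ii) the limit point $\mu$ is unique, and $Y_T\to Y^\mu$.

\emph{Step 2: the ranges $\rho=0$ and $\rho=\infty$.} For $I\subset[0,\infty]$ put $C_I(f):=\int_{I\times\R}k_f\,d\mu$. By the definition of $G_f$, the functionals $C_{\{0\}}$ and $C_{\{\infty\}}$ are the cumulants of some $L(f)$ and $Z\int f$. The logarithmic moment of $\psi_\infty$ is finite because $\mu$ is finite.

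Consider the part of $\int X(\y)f(\y/(aT))d\y$ produced by the ranges $r\in aTI$. It is an integral against $f$ at scale $aT$, and also an integral against $f(\cdot/a)$ at scale $T$. If $\mu$ does not charge the boundaries of $I$ and $aI$, we obtain in the limit
\begin{equation}\label{ss}
C_I(a^Hsf)\simeq C_{aI}\big(sf(\cdot/a)\big)
\end{equation}
as functions of $s$. Taking $I=[0,p]$ and letting $p\to0$ gives $\psi_0(a^Hs)\simeq a^d\psi_0(s)$, which proves (i). Taking $I=[p,\infty]$ and letting $p\to\infty$ shows that $a^HZ$ and $a^dZ$ have the same law up to a shift. So $Z$ is constant unless $H=d$. All deterministic terms are absorbed into $\psi_0$.

\emph{Step 3: the ranges $0<\rho<\infty$.} Suppose that $\mu$ charges this set. Put $\kappa_T:=T^{d+1}/A_T$, $q_T:=T^d\chi(\kappa_T)$ and $\vartheta(\rho):=\rho(\rho\wedge1)^d$. In the coordinates $\rho$ and $z=w/\vartheta(\rho)$, formula \eqref{muT} reads
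\begin{equation}\label{prod}
\mu_T=J(\rho,z)\ q_T\Pi(T\,d\rho)\ \frac{Q_{\kappa_T}(dz)}{\chi(\kappa_T)},\qquad
J(\rho,z):=\frac{(\rho\vee1)^dh(\rho,\vartheta(\rho)z)}{\min(1,z^2)},
\end{equation}
with $J$ extended continuously to $z=0$. The function $1/J$ is bounded and continuous when $\rho$ stays in a compact subset of $(0,\infty)$. Test $\mu_T$ against $g_1(\rho)g_2(z)/J$, where $g_1$ is continuous with compact support and $g_2$ is bounded and continuous. The choice $g_2=1$ shows that $q_T\Pi(T\,\cdot)$ converges vaguely to a measure $\Pi_\infty\ne0$. A general $g_2$ then shows that
\begin{equation}\label{small}
\K(\kappa_T\,\cdot)/\chi(\kappa_T)\sto\psi
\end{equation}
for a nontrivial $\psi$. The limit $\mu$ has the corresponding product form.

The measures $q_{aT}\Pi(aT\,\cdot)$ and $q_T\Pi(aT\,\cdot)$ have the nonzero limits $\Pi_\infty$ and $\Pi_\infty(a\,\cdot)$. Hence $q_T$ varies regularly with some index $\alpha$, and $\Pi_\infty(d\rho)=c_1\rho^{-\alpha-1}d\rho$. Since $J\ge\rho^d$ for $\rho\ge1$ and $\mu$ is finite, $\alpha>d$. Replacing $T$ by $aT$ in \eqref{small} gives
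\[
\psi(a^{d+1-H}s)\simeq a^{\alpha-d}\psi(s).
\]
Thus $H<d+1$, and $\psi$ is stable with index $\beta=(\alpha-d)/(d+1-H)$. The mass of $\mu$ on $\{0<\rho<\infty\}$ is now comparable to
\[
\int_0^\infty(\rho\vee1)^d\vartheta(\rho)^\beta\rho^{-\alpha-1}d\rho .
\]
This is finite only if $d+\beta<\alpha<(d+1)\beta$. These inequalities force $\beta>1$ and are equivalent to $d/\beta<H<d$. Up to a drift, $C_{(0,\infty)}$ is the cumulant of $F$ with $\psi_1\simeq c_1\psi$. This proves (ii). Since $\mu\ne0$, Steps 2 and 3 also give $H\ge d/2$. For later use, note that $\beta>\alpha/(d+1)$ implies
\begin{equation}\label{gap}
d/H<\alpha/(d+1).
\end{equation}

\emph{Step 4: self-decomposability.} Let $Z$ be non-constant. Then $H=d$, so $a_T:=A_T/T^d$ varies slowly, and $a_T\to0$ by \eqref{far}. By Step 3, $\mu$ does not charge $\{0<\rho<\infty\}$. Therefore
\[
\Xi_T(s):=\int_{r>T}r^d\K(sr/a_T)\,\Pi(dr)\sto\psi_\infty(s).
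\]
Fix $c\in(0,1)$ and let $T'$ be the first of the numbers $2^jT$, $j\ge1$, with $a_{T'}\le ca_T$. Then $a_{T'}/a_T\to c$. The difference $\Xi_T(s)-\Xi_{T'}(sa_{T'}/a_T)$ is the part of $\Xi_T$ with $r\le T'$, so it is an exponent. In the limit, $\psi_\infty(s)-\psi_\infty(cs)$ is an exponent. This proves (iii).

\emph{Step 5: the converse when $Z=0$.} Take $A_T=T^H$. If $F=0$, take $\Pi=\delta_1$ and $\K=\psi_0$. Otherwise put $\gamma:=d/H>1$, centre $\psi_0$, and take
\[
\Pi(dr)=\alpha r^{-\alpha-1}\one(r>1)dr,\qquad \K=\psi_1/\alpha+\psi_0\Big/\int r^{(d+1)\gamma}\Pi(dr).
\]
The last integral is finite by \eqref{gap}. The field exists because $\gamma<\beta<\alpha-d$. The contribution of $\psi_1$ to $\mu_T$ is exactly the measure that represents $F$, restricted to $\rho>1/T$. The exponent $\psi_0$ enters with the weight $(r\vee T)^d\theta_T(r)^\gamma$. This equals $r^{(d+1)\gamma}$ for $r\le T$ and is smaller for $r>T$. By dominated convergence it produces $L$.

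\emph{Step 6: the converse when $Z\ne0$.} By \cite[Theorem 17.5]{Sa}, $\psi_\infty(s)=\int_0^1\zeta(us)du/u$ for an exponent $\zeta$ with some Gaussian variance $b'$ and L\'evy measure $\nu$. The nondecreasing function $\bar h(u):=b'u^2+\int h(1,uz)\nu(dz)$ satisfies $\int_0^1\bar h(u)du/u<\infty$. Put
\[
\nu_k:=\nu|_{\{1/j_k<|z|<j_k\}}+b'j_k^2\delta_{1/j_k},
\]
where $j_k\ge1$ tends to infinity so slowly that $\int z^2d\nu_k\le C\sqrt k$.

We shall choose $r_0=1$, $r_1\ge2$ and $r_{k+1}\ge r_k^2$. For $k\ge1$, let $\Pi$ have mass $\pi_k:=k^{-1}r_k^{-d-3/2}$ at $r_k$, and put the remaining mass $\pi_0$ at $r_0$. Let $W_k$ be the image of $r_k^{3/2}\nu_k$ under $z\mapsto z/(kr_k)$. With $p:=1+1/(4d+4)$,
\[
\pi_kr_k^{(d+1)p}\le r_k^{-1/4},\qquad \int x^2dW_k\le Ck^{-3/2}r_k^{-1/2}.
\]
So the $r_k$ can be chosen inductively to make
\begin{equation}\label{off}
\sum_{1\le j<k}\pi_kr_k^{(d+1)p}\int|x|^pdW_j+\sum_{0\le k<j}\pi_kr_k^{2d+2}\int x^2dW_j<\infty .
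\end{equation}
Let $\K$ be the centred exponent with $b=0$ and $W=\sum_jW_j$. Then $|\mathfrak a(\theta)|+\chi(\theta)\le2\int\min(|\theta x|,\theta^2x^2)dW$. Hence \eqref{RR} follows from \eqref{off} and the bound $\pi_kr_k^{d+2}\int x^2dW_k\le Ck^{-5/2}$.

Let $n(x)$ be the largest $k\geq1$ with $r_k\le x$, and let $n(x)=1$ for $x<r_1$. Put $n:=n(T)$ and $A_T:=T^d/n$. For $q\in[1,2]$ we have
\[
h(\rho,w)\le C|w|^q,\qquad (r\vee T)^d\theta_T(r)^q\le T^dA_T^{-q}r^{(d+1)q}.
\]
By \eqref{off}, the pairs $(r_k,W_j)$ with $j\ne k$ give $\mu_T$ a total mass of at most $CT^dA_T^{-p}\to0$. The pairs with $j=k\le n$ give at most $C\sum_{k\le n}(r_k/T)^dn^2k^{-5/2}$. This tends to zero because $r_k/T\le2^{k-n}$. For a bounded continuous $g$, the remaining pairs contribute to $\int g\,d\mu_T$ the sum
\[
\sum_{k>n}\frac1k\int g(r_k/T,nz/k)\,h(1,nz/k)\,\nu_k(dz).
\]
Spread the $k$th term over $u\in(n/k,n/(k-1)]$. The $du/u$-measure of this interval is at least $1/k$ and is asymptotic to $1/k$. The resulting step function is dominated by $\|g\|_\infty\bar h(u)$. For each $u<1$ it converges to
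\[
b'u^2g(\infty,0)+\int(gh)(\infty,uz)\,\nu(dz).
\]
By dominated convergence, $\mu_T$ converges to the measure that represents $Z$.

It remains to add a $1$-stable $\psi_0$, with L\'evy measure $\nu_0$. Add to $\K$ an exponent with L\'evy measure $c_2\nu_0(dx)/n(|x|)$, where $1/c_2=\int r^{d+1}d\Pi$. This changes $|\mathfrak a(\theta)|+\chi(\theta)$ by at most $C\theta(1+|\log\theta|)$. Since $\int r^{(d+1)p}d\Pi<\infty$, the field still exists. The new contribution to $\int g\,d\mu_T$ is
\[
c_2\iint(gh)(r/T,w)\,\frac{n(T)}{n(|w|/\theta_T(r))}\,\nu_0(dw)\,r^{d+1}\Pi(dr).
\]
The function $n(\cdot)$ is nondecreasing, and it grows by at most $1$ when its argument is doubled or squared. Also $\theta_T(r)\le r^{d+1}/A_T$. So the ratio tends to $1$ and is bounded by $C\max(1,r^{d+1}/|w|)^{p-1}$. The contribution converges to $\int(gh)(0,w)\nu_0(dw)$, which represents $L$.
\end{proof}

The next theorem decides which fields have a limit. It uses the two exponents
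\[
\Psi_T(s):=T^d\int_{r\le T}\K\Big(\frac{sr^{d+1}}{A_T}\Big)\Pi(dr),\qquad
\Theta_T(s):=\int_{r>T}r^d\int_{\R^d}\K\Big(\frac{srT^d\phi(\vv)}{A_T}\Big)d\vv\,\Pi(dr).
\]

\begin{theorem}\label{th:crit}
Let $X$ be any supCAR field. Then $A_T$ is admissible if and only if it varies regularly with some index $H$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $H\ne d$ and $\Psi_T\sto\Psi$, where $\Psi$ is nontrivial;
\item[\rm(b)] $H=d$, $\Psi_T\sto\Psi$ and $\Theta_T\sto\Theta$, where $\Psi$ and $\Theta$ are not both trivial.
\end{itemize}
If $\Psi$ is trivial or $d/H$-stable, then $F=0$ and $\psi_0\simeq\Psi$. In case {\rm(b)}, $\Theta$ is the exponent of $Z$ up to a shift. If $H<d$, then $X^*$ has a finite mean and can be centred by it, and the resulting limit has mean zero.
\end{theorem}

\begin{proof}
The canonical measure of $\Psi_T$ is the $w$-marginal of $\omega^{-1}\mu_T$ on $\{\rho\le1\}$. Let $\mu_T'$ be the restriction of $\mu_T$ to $\{\rho>1\}$, moved to the line $\rho=\infty$. Up to a shift, $\Theta_T$ is the exponent of $Y^{\mu'_T}(f)$ when $\int f=1$. By the proof of Theorem~\ref{th:list}, the limit $\mu$ does not charge $\{\rho=1\}$, and it charges $\{\rho<1\}$ when $H\ne d$. This proves necessity.

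For sufficiency, define $\widetilde\mu_T$ on $[0,\infty)\times\R$ by
\[
\int g\,d\widetilde\mu_T:=T^d\iint g(r/T,m)\,Q_{r^{d+1}/A_T}(dm)\,\Pi(dr).
\]
The measure $\widetilde\mu_T([0,p]\times\cdot)$ is the canonical measure of
\begin{equation}\label{strip}
p^{-d}\Psi_{pT}(sA_{pT}/A_T)\sto p^{-d}\Psi(p^Hs).
\end{equation}
This holds for all $p>0$, and the limit is continuous in $p$. Therefore $\widetilde\mu_T$ converges weakly on every strip $[0,p]\times\R$, and the limit charges no line $\{\rho=p\}$ with $p>0$.

Choose $0<\delta<\delta'<2$ with $\delta'H<d$, taking $\delta>1$ if $H<d$. For $y\ge1$ put $T':=y^{\delta'/d}T$. Potter's bound gives $A_{T'}\le2yA_T$ for all large $T$, uniformly in $y$. Hence
\[
\widetilde\mu_T(\rho\le1,\ |m|>2y)\le(T/T')^d\,\widetilde\mu_{T'}(\rho\le1,\ |m|>1)\le Cy^{-\delta'} .
\]
Applying this with $pT$ in place of $T$, we obtain for every $p$
\begin{equation}\label{mom}
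\limsup_{T\to\infty}\int_{\rho\le p}(1\vee|m|)^\delta\,d\widetilde\mu_T<\infty .
\end{equation}
The measure $\mu_T$ arises from $\widetilde\mu_T$ through the substitution $w=m(\rho\vee1)^{-d}$ and multiplication by $(\rho\vee1)^dh(\rho,w)/\min(1,m^2)$. On a strip, this factor is continuous and grows logarithmically in $m$. By \eqref{mom}, $\mu_T$ also converges weakly on every strip. It remains to control large $\rho$.

If $H>d$, then $\mu_T(\rho>1)\to0$ by \eqref{far}.

If $H<d$, consider the block $2^{k-1}T<r\le2^kT$, $k\geq1$. For a jump $x$, put $m:=xr^{d+1}/A_{2^kT}$. Then $w=\theta_T(r)x=\eta m$, where Potter's bound gives
\[
\eta=(T/r)^dA_{2^kT}/A_T\le C2^{-k(d-H)/2}.
\]
Consequently
\begin{equation}\label{block}
h(1,w)\le C\min(w^2,|w|^\delta)\le C\eta^\delta\min(1,m^2)(1\vee|m|)^\delta,
\end{equation}
and the Gaussian variance is multiplied by $\eta^2$. Since $r^d\le(2^kT)^d$, we can apply \eqref{mom} with $p=1$ at scale $2^kT$. The block has $\mu_T$-mass at most $C2^{-k\delta(d-H)/2}$, uniformly in large $T$. These bounds are summable, so $\mu_T$ converges on $S$.

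If $H=d$, Lemma~\ref{l:id} and the convergence of $\Theta_T$ show that $\mu'_T$ converges weakly. So $\{\mu_T\}$ is relatively compact. All its limit points agree on $\{\rho<\infty\}$ and have the same $w$-marginal on $\{\rho>1\}$. Hence they coincide.

In every case the limit is nonzero, so $A_T$ is admissible. If $\Psi$ is trivial or $d/H$-stable, the canonical measure of the limit in \eqref{strip} does not depend on $p$. This gives $F=0$ and $\psi_0\simeq\Psi$. In case (b), Theorem~\ref{th:list} gives $F=0$, so $\mu_T'$ converges to the measure that represents $Z$.

Finally, let $H<d$. By \eqref{mom} and \eqref{block}, the integrals $\int_{|w|>1}|w|^\delta h^{-1}d\mu_T$ are bounded for large $T$, with $\delta>1$. Hence $\E Y_T(f)=(\int f)\int_{|w|>1}(w-\tau(w))h^{-1}d\mu_T$ is finite and converges to $\E Y^\mu(f)$.
\end{proof}

We now turn to weak convergence in function spaces.

\begin{theorem}\label{th:func}
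Let $A_T$ be admissible and let $\Delta$ be any window. Then $Y_T(t)$ converges weakly to $L(t)+F(t)+|\Delta|Zt$ in $D[0,1]$ with the $M_1$ topology. If $\psi_0$ is trivial or Gaussian, the convergence holds in $C[0,1]$. Otherwise it fails in the $J_1$ topology.
\end{theorem}

\begin{proof}
The kernels $G_t$, $t\in[0,1]$, are uniformly bounded and nondecreasing in $t$, and $\|G_t-G_s\|_1=|\Delta|(t-s)$ for $s\le t$. Choose $\eta\in(0,1)$ with $\mu(|w|=\eta)=0$. Apply \eqref{LI}, with $M$ and $N$ obtained from the Gaussian part and the jumps of $\Lambda$. This gives
\[
Y_T(t)=R_T(t)+P_T^+(t)-P_T^-(t)-c_Tt .
\]
Here $R_T$ is the sum of the first two terms of \eqref{LI}, $P^\pm_T(t):=\int_{\pm w>\eta}|w|G_t\,dN$, and $c_T$ is bounded. All these processes are continuous.

The processes $P_T^\pm$ are independent and nondecreasing. Their finite-dimensional distributions converge to those of stochastically continuous processes. By monotonicity they converge in $M_1$. The two limits are independent and have no fixed jumps, so almost surely they have no common jump. Hence $P_T^+-P_T^-$ converges in $M_1$; see \cite[Sections 12.5 and 12.7]{Wh}.

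The increment $R_T(t)-R_T(s)$ is centred. Its variance is at most $C(t-s)$, and its fourth cumulant is at most $C\eta^2(t-s)$. The increments of $R_T$ are integrals of nonnegative functions with respect to one independently scattered measure. They are thus limits of nondecreasing functions of independent variables, and so they are associated \cite{EPW}.

For completeness we recall the maximal inequality of \cite{NW}. Let $S_k$ be the partial sums of such increments, $S_0=0$, and put $S_k^*:=\max_{j\le k}S_j$. Summation by parts gives
\[
S_n(S_n^*)^3\ge\tfrac34(S_n^*)^4+\sum_{k=1}^n(S_{k-1}^*)^3(S_k-S_{k-1}).
\]
By association the sum has a nonnegative mean. H\"older's inequality then gives $\E(S_n^*)^4\le(4/3)^4\E S_n^4$. The same holds for $-S_k$. Therefore
\[
\E\sup_{s\le t\le s+\delta}|R_T(t)-R_T(s)|^4\le C(\delta^2+\eta^2\delta).
\]
Summing over a partition of $[0,1]$, we get
\begin{equation}\label{osc}
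\mathbb P\Big(\sup_{|t-s|\le\delta}|R_T(t)-R_T(s)|>\varepsilon\Big)\le C\varepsilon^{-4}(\delta+\eta^2),
\end{equation}
with $C$ independent of $\eta$ and of large $T$.

Let $w_\delta(x)$ be the $M_1$ modulus of a path $x$. It is the supremum of the distances from $x(t_2)$ to the segment between $x(t_1)$ and $x(t_3)$ over $t_1<t_2<t_3\le t_1+\delta$, and of the oscillations of $x$ on $[0,\delta]$ and $[1-\delta,1]$. Adding a function to $x$ changes $w_\delta(x)$ by at most twice the modulus of continuity of that function. By \eqref{osc} and the tightness of $P_T^+-P_T^-$,
\[
\lim_{\delta\to0}\limsup_{T\to\infty}\mathbb P\big(w_\delta(Y_T)>3\varepsilon\big)\le C\varepsilon^{-4}\eta^2 .
\]
Now let $\eta\to0$. The suprema of $|Y_T|$ are tight by the same decomposition. So $Y_T$ is tight in $M_1$ by \cite[Theorem 12.12.3]{Wh}, which proves the first claim.

To see that $F$ is continuous, let $f$ be the indicator of $\Delta(t^{1/d})\setminus\Delta(s^{1/d})$ and put $u:=t-s$. Then $\|f*\phi_\rho\|_1=|\Delta|u$ and $\|f*\phi_\rho\|_\infty\le C\min(1,u\rho^{-d})$. By \eqref{range}, the $\beta$th power of the scale of $F(t)-F(s)$ is at most
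\[
Cu\int_0^\infty\min(1,u\rho^{-d})^{\beta-1}\rho^{(d+1)\beta-\alpha-1}d\rho=Cu^{\beta H/d}.
\]
Since $\beta H/d>1$, Kolmogorov's criterion applies with a moment of order slightly below $\beta$.

Thus the limit is continuous exactly when $\psi_0$ is trivial or Gaussian. In that case $M_1$ convergence is uniform convergence. Otherwise the limit has jumps almost surely. As $C[0,1]$ is closed in the $J_1$ topology, $J_1$ convergence is then impossible.
\end{proof}

For limits that contain $F$, the criterion separates into explicit conditions on $\pi$ and $W$.

\begin{theorem}\label{th:dom}
Let $\alpha,\beta$ satisfy \eqref{range}. A supCAR field has a limit with $F\ne0$ and these parameters if and only if
\begin{itemize}
\item[\rm(i)] $\overline\Pi$ varies regularly at infinity with index $-\alpha$;
\item[\rm(ii)] condition $(\mathrm D_\beta)$ holds;
\item[\rm(iii)] for $A_T$ defined by $T^d\,\overline\Pi(T)\chi(T^{d+1}/A_T)=1$, there exist finite limits
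\[
e^\pm:=\lim_{T\to\infty}T^dU^\pm(A_T),\qquad U^\pm(y):=(\Pi\times W)\{|x|>1,\ \pm xr^{d+1}>y\}.
\]
\end{itemize}
This $A_T$ is then admissible, and the L\'evy measure of $\psi_0$ has tails $e^\pm y^{-d/H}$. If $\int x^2W(dx)<\infty$, then {\rm(iii)} follows from {\rm(i)} and {\rm(ii)}, with $e^\pm=0$.
\end{theorem}

\begin{proof}
Suppose that some normalisation gives $F\ne0$, and use Step 3 of the proof of Theorem~\ref{th:list}. The function $\kappa_T$ varies regularly with a positive index. So \eqref{small} holds with any $\theta\to\infty$ in place of $\kappa_T$, which gives (ii). Also, $q_T\Pi((T,2T])$ has a finite positive limit. Summing over dyadic intervals with Potter's bound shows that $q_T\overline\Pi(T)$ has one too. This gives (i). Since $\chi$ varies regularly with index $\beta$, it also shows that the normalisation is asymptotically proportional to the $A_T$ in (iii).

Now assume (i) and (ii), and take this $A_T$. It varies regularly with index $H=d+1-(\alpha-d)/\beta\in(d/2,d)$. Write $\K=\K_1+\K_2$, where $\K_2$ is the compound Poisson exponent of the jumps $|x|>1$. Split $\Psi_T$ and $\chi$ accordingly. Then
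\[
\Psi_{1,T}(s)=\int_{(0,1]}\frac{\K_1(s\rho^{d+1}\kappa_T)}{\chi(\kappa_T)}\,\frac{\Pi(T\,d\rho)}{\overline\Pi(T)} .
\]
By (i) and (ii), the part with $\rho>p$ converges in the sense of $\sto$ to $\psi(s)\int_p^1\alpha\rho^{(d+1)\beta-\alpha-1}d\rho$, with $\psi$ a $\beta$-stable exponent. Fix $\beta'\in(\alpha/(d+1),\beta)$. Potter's bound and $\chi_1(\theta)\le C\theta^2$ give $\chi_1(u\theta)\le Cu^{\beta'}\chi(\theta)$ for $u\le1\le\theta$. By Karamata's theorem, the canonical mass of the part with $\rho\le p$ has upper limit at most $Cp^{(d+1)\beta'-\alpha}$. So $\K_1$ produces a nonzero $F$ and no mass at $\rho=0$. By Theorem~\ref{th:crit}, $A_T$ is admissible if and only if $\Psi_{2,T}$ converges in the sense of $\sto$.

Since $T^d\overline\Pi(pT)\to0$ for every $p>0$, the exponent $\K_2$ contributes only at $\rho=0$, and the restriction $r\le T$ in $\Psi_{2,T}$ can be dropped. The L\'evy measure then has tails $T^dU^\pm(yA_T)$. The functions $U^\pm$ are monotone and $A_T$ varies regularly. So convergence of these tails for one $y$ implies convergence for all $y$, with limits $e^\pm y^{-d/H}$. Hence (iii) is necessary.

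Conversely, under (iii) the functions $U^\pm$ are bounded by a regularly varying function of index $-d/H>-2$. Karamata's theorem gives
\[
\limsup_{T\to\infty}\ T^dA_T^{-2}\int_0^{\varepsilon A_T}yU^\pm(y)\,dy\le C\varepsilon^{2-d/H}.
\]
So no Gaussian part appears, and the canonical measures of $\Psi_{2,T}$ converge.

If $\int x^2W(dx)<\infty$, use \eqref{gap} to choose $q\in(d/H,\alpha/(d+1))$. Markov's inequality gives $T^dU^\pm(A_T)\le CT^dA_T^{-q}\to0$.
\end{proof}

We next return to the setting of \cite{DLO} and treat its critical lines. Let $\K$ be centred, let $\int x^2W(dx)<\infty$, and let $\pi$ have the density $l(1/\lambda)\lambda^{\alpha-1}$ with $l$ positive and slowly varying. Then $\Pi(dr)=l(r)r^{-\alpha-1}dr$. We say that the noise \emph{has index $\beta$} in either of two cases:
\begin{itemize}
\item[-] $\beta=2$ and $b>0$;
\item[-] $1<\beta<2$, $b=0$ and $\varepsilon^\beta W(\pm x>\varepsilon)\to c^\pm$ as $\varepsilon\to0$, with $c^++c^->0$.
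\end{itemize}
Let $\psi(s)=-bs^2/2$ in the first case. In the second, let $\psi$ be the centred stable exponent with L\'evy tails $c^\pm y^{-\beta}$. In both cases, see \cite{PPS},
\begin{equation}\label{Kas}
\theta^{-\beta}\K(\theta s)\to\psi(s)\quad(\theta\to\infty),\qquad |\K(s)|\le C\min(s^2,|s|^\beta).
\end{equation}

\begin{theorem}\label{th:bound}
In this setting, the processes $-X^*(t^{1/d}T)/(c_0A_T)$ have the following limits for every window.
\begin{itemize}
\item[\rm(i)] Let the noise have index $\beta=\alpha/(d+1)<2$, and let $A_T$ solve
\[
A_T^\beta=T^d\int_{A_T^{1/(d+1)}}^T\frac{l(r)}r\,dr .
\]
Then the limit, in $M_1$, is the L\'evy process with exponent $|\Delta|\psi$.
\item[\rm(ii)] Let $\alpha=2d+2$, with no further condition on $b$ and $W$. Put $D(r):=\int_0^rl(u)du/u$ and $V:=b\delta_0+x^2W(dx)$. Let $A_T$ solve
\[
A_T^2=T^d\sigma^2(T,A_T),\qquad \sigma^2(T,A):=\int D\big(T\wedge(A/|x|)^{1/(d+1)}\big)V(dx).
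\]
Then the limit, in $C[0,1]$, is Brownian motion with variance $|\Delta|t$.
\item[\rm(iii)] Let the noise have index $\beta=\alpha-d$, let $l_*(T):=\int_T^\infty l(r)dr/r<\infty$, and put $A_T:=T^dl_*(T)^{1/\beta}$. Then the limit, in $C[0,1]$, is $|\Delta|Zt$, where $Z$ has exponent $\|\phi\|_\beta^\beta\,\psi$.
\end{itemize}
\end{theorem}

\begin{remark}
If $l(r)\to l_0\in(0,\infty)$, as for a Gamma measure $\pi$, the normalisations in (i) and (ii) satisfy, respectively,
\[
A_T^\beta\sim l_0\Big(1-\frac d\alpha\Big)T^d\log T,\qquad
A_T^2\sim l_0\Big(b+\frac d{2d+2}\int x^2W(dx)\Big)T^d\log T .
\]
In the second case only the fraction $d/(2d+2)$ of the jump variance is visible in the limit.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Take $\beta=2$ in case (ii). In all three cases $|\mathfrak a(\theta)|+\chi(\theta)\le C\theta^\beta$ and $\int r^{d+\beta}d\Pi<\infty$. So the field exists and has mean zero. We verify the conditions of Theorem~\ref{th:crit}; Theorem~\ref{th:func} then gives the stated topologies. Each equation for $A_T$ has a unique solution, because its left side increases in $A_T$ and its right side does not.

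(i) Put $R:=A_T^{1/(d+1)}$ and $I:=\int_R^Tl(r)dr/r$, so that $R^\alpha=T^dI$. Then $R\to\infty$ and $I\le T^{o(1)}$, whence $T/R\to\infty$. Slow variation now gives $l(R)+l(T)=o(I)$. Thus $\int_{cR}^{aT}l(r)dr/r\sim I$ for all fixed $a,c>0$. Comparing the two sides of the equation at $aT$ shows that $A_T$ varies regularly with index $d/\beta<d$. With $\theta=(r/R)^{d+1}$,
\[
\Psi_T(s)=\frac1I\int_0^T\theta^{-\beta}\K(\theta s)\,\frac{l(r)}r\,dr .
\]
For fixed $K$, the part with $r\le KR$ is $O(l(R)/I)=o(1)$, by $|\K(s)|\le Cs^2$ and Karamata's theorem. For $r>KR$ and large $K$, the factor $\theta^{-\beta}\K(\theta s)$ is uniformly close to $\psi(s)$. Hence $\Psi_T\to\psi$.

(ii) The function $D$ is nondecreasing and slowly varying, and $l=o(D)$. We claim that $\sigma^2(aT,cA)\sim\sigma^2(T,A)$ as $T,A\to\infty$. On $\{|x|\le\sqrt A\}$ the two integrands are uniformly equivalent. They are nonincreasing in $|x|$, so the relative contribution of the complement is at most $V(|x|>\sqrt A)/V(|x|\le\sqrt A)\to0$. This proves the claim. As in (i), it follows that $A_T$ varies regularly with index $d/2$.

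The variance of $\Psi_T$ truncated at any level $c>0$ is $T^dA_T^{-2}\sigma^2(T,cA_T)$, which tends to $1$. Put $r_x:=(A_T/|x|)^{1/(d+1)}$. The L\'evy measure of $\Psi_T$ gives $\{|w|>1\}$ a mass of at most
\[
\frac1{\sigma^2(T,A_T)}\int_{r_x<T}r_x^{2d+2}\,\overline\Pi(r_x)\,V(dx).
\]
This tends to zero, because $r^{2d+2}\overline\Pi(r)=o(D(r))$ as $r\to\infty$ and $V(r_x\le K)\to0$ for each $K$. Hence $\Psi_T\sto-s^2/2$.

(iii) The function $l_*$ varies slowly, and $l=o(l_*)$. By \eqref{Kas} and Karamata's theorem, $|\Psi_T(s)|\le C|s|^\beta l(T)/l_*(T)\to0$. With $\theta=r\,l_*(T)^{-1/\beta}$, dominated convergence gives
\[
\Theta_T(s)=\frac1{l_*(T)}\int_T^\infty\!\!\int\theta^{-\beta}\K(\theta s\phi(\vv))\,d\vv\,\frac{l(r)}r\,dr\to\|\phi\|_\beta^\beta\,\psi(s).
\]
The same estimates bound \eqref{cum} by $C|s|^\beta$. So the centred variables $X^*(T)/A_T$ are uniformly integrable, and no further centring is needed.
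\end{proof}

\begin{example}
The lines in (i) and (iii) meet at $\alpha=d+1$, $\beta=1$, and there both limits can appear together. Take $a_0=b=0$, $W(dx)=x^{-2}\one(|x|\le1)dx$, $l(r)\sim(\log r)^{-2}$ and $A_T=T^d/\log T$. The field exists, and \eqref{Kas} holds with $\beta=1$ and a symmetric Cauchy exponent $\psi$. The computations in (i) and (iii) give $\Psi_T\to\psi/d$ and $\Theta_T\to\psi$. The limit is a Cauchy process plus an independent line with a Cauchy slope, although the jumps of $\Lambda$ are bounded.
\end{example}

The last result shows that no new limit arises if convergence is required for only one window.

\begin{proposition}\label{p:one}
Let $A_T$ be admissible for some window $\Delta$. Then $A_T$ varies regularly with an index $H$. Up to a deterministic function, the limit is $L(t)+F(t)+|\Delta|Zt$, with terms as in Theorem~{\rm\ref{th:list}}. Moreover, $A_T$ is admissible for all windows, except possibly when the limit has a Gaussian component and $H$ belongs to a countable subset of $(d/2,d)$ that depends only on $\Delta$.
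\end{proposition}

\begin{proof}
Step 1 of the proof of Theorem~\ref{th:list} gives regular variation and relative compactness. By Lemma~\ref{l:id}(ii), all limit points $\mu$ have the same restriction $\mu^J$ to $\{w\ne0\}$. Applying Step 2 along subsequences and keeping only the jump parts shows that \eqref{ss} holds for $\mu^J$.

Let $\Gamma:=\mu(\cdot,\{0\})$. The Gaussian component of the limit process is self-similar, so
\[
\int\|G_t(\rho,\cdot)\|_2^2\,\Gamma(d\rho)=\sigma^2t^{2H/d},\qquad t>0,
\]
with the same $\sigma$ for all limit points. Divided by $t$, the left side tends to $|\Delta|\Gamma(\{0\})$ as $t\to0$. Divided by $t^2$, it tends to $|\Delta|^2\|\phi\|_2^2\Gamma(\{\infty\})$ as $t\to\infty$. Both limits follow by dominated convergence. So if $\sigma=0$ or $H\notin(d/2,d)$, then $\Gamma$ is zero or a single atom at $0$ or $\infty$, determined by $\sigma$ and $H$. Then $\mu_T$ converges and Theorem~\ref{th:list} applies.

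Now let $\sigma>0$ and $d/2<H<d$, so that $\Gamma$ is carried by $(0,\infty)$. If $\mu^J$ charges $\{0<\rho<\infty\}$, the product form obtained from \eqref{prod} determines $\Gamma$ up to a factor, which $\sigma$ fixes. Again $\mu_T$ converges. Otherwise, by \eqref{ss}, the jump part of the limit is a $d/H$-stable L\'evy process or is absent.

It remains to identify the Gaussian covariance $K(a,a')$ for the sets $\Delta(a)$ and $\Delta(a')$. Put
\[
g_{a,a'}(x):=x^{-2H}\int(\one_{\Delta(ax)}*\phi)(\one_{\Delta(a'x)}*\phi)\,d\uu,\qquad
\Gamma^*(d\rho):=\rho^{d-2H}(\rho\vee1)^d\,\Gamma(d\rho).
\]
These functions are continuous, and $0<g_{a,a'}(x)\le C\min(x^{d-2H},x^{2d-2H})$. Let $\star$ denote convolution on the multiplicative group $(0,\infty)$. Self-similarity says that $g_{a,a'}\star\Gamma^*$ is identically equal to $K(a,a')$. Computing $g_{1,1}\star g_{a,a'}\star\Gamma^*$ in two orders gives
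\[
K(a,a')\int_0^\infty g_{1,1}(x)\frac{dx}x=K(1,1)\int_0^\infty g_{a,a'}(x)\frac{dx}x .
\]
With $x=1/\rho$, the last integral is a multiple of the covariance of $F$ for $\beta=2$ and $\alpha=3d+2-2H$. This identifies the limit.

The Mellin transform $\int_0^\infty x^{2H-z}g_{1,1}(x)dx/x$ depends only on $\Delta$ and $z$. It is analytic for $d<\operatorname{Re}z<2d$ and positive for real $z$, so it has at most countably many zeros. Suppose that none of them has real part $2H$. Since $g_{1,1}$ is positive and $g_{1,1}\star\Gamma^*$ is constant, $g\star\Gamma^*$ is bounded for every continuous $g$ with compact support. By Wiener's Tauberian theorem \cite[Section 4.8]{BGT}, it is constant. So $\Gamma^*$ is a multiple of $d\rho/\rho$, fixed by $\sigma$, and $\mu_T$ converges.
\end{proof}

\section{Conclusions and future work}\label{s5}

For an arbitrary supCAR field, every admissible normalisation varies regularly, and its index $H$ determines the possible limits:
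\begin{itemize}
\item[-] $H=d/2$: Brownian motion;
\item[-] $d/2<H<d$: a $d/H$-stable L\'evy process, a $\beta$-stable process with dependent increments and $d/H<\beta\le2$, or their independent sum;
\item[-] $H=d$: a $1$-stable L\'evy process, a random line generated by a self-decomposable law, or their independent sum;
\item[-] $H>d$: a $d/H$-stable L\'evy process.
\end{itemize}
Theorem~\ref{th:crit} gives the exact domains of attraction, and Theorem~\ref{th:func} gives functional convergence throughout these domains.

Two questions are not settled here. The first is whether the countable exceptional set in Proposition~\ref{p:one} can be removed for every window, as it can for the ball. The second is the growth of higher moments and the intermittency of supCAR fields, which was also raised in \cite{DLO}.

\end{document}
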